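\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
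\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}{\unlhd}
\newcommand{\Tsc}{T_{\mathrm{sc}}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The gluing problem for fusion systems of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"ulshammer-Puig pair is a saturated fusion system $\F$ together with a
compatible family of second cohomology classes of its automorphism groups.
Linckelmann's gluing problem asks whether the family always comes from a single
class in $H^2(\F^c,k^\times)$. We show that it does when $p \geq 5$ and $\F$ is
the fusion system of an arbitrary finite group, whether or not the family arises
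from a block. In fact the group containing the obstructions is zero. This is
deduced from a criterion on the components of $\F$, which is valid at every prime
and which applies also to infinitely many exotic systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\F$ be
a saturated fusion system over a finite $p$-group $S$. Write $[S(\F^c)]$ for the
poset of isomorphism classes of chains $\sigma$ of $\F$-centric subgroups, and
$\A^n_\F$ for the functor $\sigma \mapsto H^n(\Aut_\F(\sigma),k^\times)$ on this
poset. Following Lynd and Semeraro \cite{LS23}, we call $(\F,\alpha)$ a
\emph{K\"ulshammer-Puig pair} if $\alpha \in \lim \A^2_\F$. A block of a finite
group gives rise to such a pair, and the pair determines the number of weights of
the block.

The \emph{gluing problem} asks whether the restriction map
\begin{equation}\label{e:glue}
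H^2(\F^c,k^\times) \longrightarrow \lim_{[S(\F^c)]} \A^2_\F
\end{equation}
is surjective. A preimage of $\alpha$ defines a twisted category algebra of
$\F^c$, which is the input for Linckelmann's reformulation of the weight
conjecture \cite{Lin04}. By \cite{Lin09} there is an exact sequence
\begin{equation}\label{e:seq}
0 \to H^1([S(\F^c)],\A^1_\F) \to H^2(\F^c,k^\times) \to \lim_{[S(\F^c)]} \A^2_\F
\to H^2([S(\F^c)],\A^1_\F).
\end{equation}
Linckelmann showed that the problem would be solved if a certain equivariant first
cohomology group of the $p$-subgroup complex vanished for every finite group.
Libman then found that it does not vanish for $S_{p^2}$ when $p \geq 5$
\cite{Lib10}.

Positive results have been of two kinds. Puig proved that the particular family
attached to a block always glues \cite{Puig15}. Arbitrary families have been
treated for specific fusion systems: those of tame blocks and of $\PSL_3(p)$ by
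Park \cite{Park10}, those of symmetric, alternating and linear groups by Libman
\cite{Lib11}, and the Benson-Solomon systems in \cite{LS23}. Lynd and Semeraro
raised the question for pairs which do not come from blocks, both on realizable
and on exotic systems, and they asked for a structural reason why gluing should
be possible. Our first theorem settles the case of fusion systems of finite groups
at all primes other than $2$ and $3$.

\begin{Thm}\label{t:groups}
Let $p \geq 5$, let $G$ be a finite group with Sylow $p$-subgroup $S$, and let
$\F = \F_S(G)$. Then
\[
H^2([S(\F^c)],\A^1_\F) = 0.
\]
In particular, the gluing problem has a solution for every K\"ulshammer-Puig pair
$(\F,\alpha)$.
\end{Thm}

The solution is not unique in general \cite{Park10}. Theorem~\ref{t:groups} is a
consequence of the next two results. The first holds for all primes and all
saturated fusion systems. It uses the notion of a \emph{collapsible} system
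(Definition~\ref{d:coll}). Roughly speaking, this is a system built from one
constrained subsystem by attaching automorphism groups which contain $\SL_n(q)$ or
$\Sp_{2n}(q)$ acting on a single natural module.

\begin{Thm}\label{t:reduce}
Let $p$ be any prime and $\F$ a saturated fusion system. Assume that for each
component $\C$ of $\F$, the quotient $\C/Z(\C)$ is either collapsible or the
fusion system of a simple group of Lie type in characteristic $p$. Then
$H^2([S(\F^c)],\A^1_\F) = 0$, and \eqref{e:glue} is surjective.
\end{Thm}

\begin{Thm}\label{t:simple}
Let $p \geq 5$. The following saturated fusion systems are collapsible:
\begin{itemize}
\item[(a)] every system over a $p$-group with an abelian subgroup of index $p$;
\item[(b)] $O^{p'}(\F_S(L))$, for every finite simple group $L$ which is not of Lie
type in characteristic $p$.
\end{itemize}
\end{Thm}

For $p \geq 5$, part (a) covers the exotic systems of Ruiz and Viruel \cite{RV04}
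and of Oliver \cite{Oli14}, and part (b) covers those of Ruiz \cite{Rui07}. So
gluing holds as well for every saturated system having these, in any combination
with realizable ones, as its components. Theorems~\ref{t:groups} and
\ref{t:simple}(b) depend on the classification of the finite simple groups. We do
not settle the problem for all finite groups at $p = 2,3$, nor for systems with
arbitrary exotic components.

There are two reasons for the vanishing. A natural module splits a factor off the
torus of an automorphism group, and this kills the local obstruction
(Proposition~\ref{p:natural}). To make use of this one cannot adjoin the centric
subgroups one class at a time. We adjoin them in sets having a common Thompson
subgroup, a device borrowed from the work of Chermak and Oliver on linking systems
\cite{Che13,Oli13}. For components of Lie type in characteristic $p$ the local
obstructions need not vanish. There the reason is global: the relations among
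coroots which are visible in some local subgroup are all visible in the same one
(Lemma~\ref{l:support}).

\subsection*{Outline}
Section~\ref{s:cochains} sets up the cochain complexes and their filtrations. The
two vanishing results are proved in Sections~\ref{s:natural} and \ref{s:lie}, and
they are combined in Section~\ref{s:reduce} to give Theorem~\ref{t:reduce}.
Theorems~\ref{t:simple} and \ref{t:groups} are proved in Section~\ref{s:simple}.

\section{Cochains on collections of subgroups}\label{s:cochains}

Our notation for fusion systems follows \cite{AKO11}, except that images under
morphisms are written exponentially. For a finite group $H$ we set
$\hat{H} = \Hom(H,k^\times)$, and we call its elements \emph{characters}. They are
trivial on $p$-elements.

\subsection{Groups acting on posets}
Let a finite group $G$ act on a finite poset $\X$. We write $C^n_G(\X)$ for the
group of $G$-equivariant functions $f$ which assign to each chain
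$\sigma = (x_0 < \cdots < x_n)$ a character $f(\sigma)$ of its stabilizer
$G_\sigma$. The coboundary is the alternating sum of the restrictions from the
faces. The cohomology $H^*_G(\X)$ is a Bredon cohomology group, so it depends only
on the $G$-homotopy type of $\X$. Relative groups, and groups $H^*_G(\X;\A)$ with
other coefficients $\sigma \mapsto \A(\sigma)$, are defined in the same way.

If $r \leq r'$ are equivariant order preserving maps from $\X$ to itself, then
\begin{equation}\label{e:prism}
(hf)(\sigma) = \sum_{i=0}^n (-1)^i
f\bigl(r(x_0),\dots,r(x_i),r'(x_i),\dots,r'(x_n)\bigr)\big|_{G_\sigma}
\end{equation}
is a cochain homotopy between the maps they induce. Here $f$ is zero on sequences
with a repetition.

Let $\cS(H)$ be the poset of all $p$-subgroups of $H$, and let
$\cS^*(H) = \cS(H)-\{1\}$. A member $X$ of $\cS(H)$ is \emph{radical} if
$X = O_p(N_H(X))$. The following is standard; see \cite{TW91}.

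\begin{Lem}\label{l:tw}
Let $K \leq H$ be normal subgroups of $G$.
\begin{itemize}
\item[(a)] If $O_p(H) \neq 1$, then $\cS^*(H)$ is $G$-contractible.
\item[(b)] Let $\Y \subseteq \Z$ be $G$-invariant subsets of $\cS^*(H)$. If $\Z$ is
closed under overgroups and $\Y$ contains its radical members, then the inclusion
is a $G$-homotopy equivalence.
\item[(c)] $\{X \in \cS(H) \mid X \cap K \neq 1\}$ is $G$-homotopy equivalent to
$\cS^*(K)$.
\end{itemize}
\end{Lem}

\subsection{Localities}
Fix a saturated fusion system $\F$ over $S$. Let $\cL$ be its linking locality
whose set of objects is the set $\F^s$ of subcentric subgroups
\cite[Theorem~A]{Hen19}. For $P \in \F^s$, the normalizer $N_\cL(P)$ is a finite
group of characteristic $p$, and every $\F$-morphism defined on $P$ is conjugation
by an element of $\cL$. Moreover, $O_p(N_\cL(P)) = P$ if and only if
$P \in \F^{cr}$.

Let $\Delta \subseteq \F^s$ be closed under $\F$-conjugacy. For a chain $\sigma$ in
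$\Delta$, let $N_\cL(\sigma)$ be the intersection of the normalizers of its terms.
Define $C^*(\Delta)$ and $H^*(\Delta)$ as above, using the groups $N_\cL(\sigma)$
and requiring equivariance under those $g \in \cL$ which conjugate the largest term
of $\sigma$ into $S$. Formula \eqref{e:prism} applies to maps which are compatible
with conjugation. For centric chains, $N_\cL(\sigma)$ is an extension of
$\Aut_\F(\sigma)$ by a normal $p$-subgroup. So by \cite[Proposition~3.2]{Lin05},
\[
H^*(\F^c) = H^*([S(\F^c)],\A^1_\F).
\]

Let $\E$ be a normal subsystem of $\F$ over $S_0$. By \cite[Theorem~A]{CH22} there
is a partial normal subgroup $\N$ of $\cL$ with $S \cap \N = S_0$ and
$\E = \F_{S_0}(\N)$. For an object $D \leq S_0$, the group $N_\N(D)$ is normal in
$N_\cL(D)$, and it has $N_{S_0}(D)$ as a Sylow subgroup when $D$ is fully
$\F$-normalized. If $D$ is $\E$-centric, then $N_\N(D)/D \cong \Out_\E(D)$.

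By a \emph{collection in $S_0$} we mean a set of objects contained in $S_0$ which
is closed under $\F$-conjugacy and under overgroups in $S_0$.

\subsection{Core functions}

\begin{Def}\label{d:core}
A \emph{core function} on an $\F$-invariant set $\Delta$ of subgroups of $S$
assigns to each $P \in \Delta$ a subgroup $W(P) \leq P$ and an integer $\nu(P)$,
such that:
\begin{itemize}
\item[(W1)] $W(P^\varphi) = W(P)^\varphi$ and $\nu(P^\varphi) = \nu(P)$ for each
morphism $\varphi$ defined on $P$;
\item[(W2)] if $P \leq Q$, then $\nu(P) \leq \nu(Q)$, with equality if and only if
$W(P) = W(Q)$;
\item[(W3)] $W(W(P)) = W(P)$ whenever $W(P) \in \Delta$.
\end{itemize}
\end{Def}

We shall use three examples.
\begin{itemize}
\item The \emph{identity} core function has $W(P) = P$ and $\nu(P) = |P|$.
\item For a weakly closed subgroup $B$, set $(W_B(P),\nu(P)) = (B,|S|)$ if
$P \geq B$, and $(W_B(P),\nu(P)) = (P,|P|)$ otherwise.
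\item Let $d(P)$ be the largest order of an abelian subgroup of $P$, and let
$J_o(P)$ be generated by the abelian subgroups of that order. The \emph{Thompson}
core function has $W(P) = J_o(P)$ and $\nu(P) = d(P)|S| + |J_o(P)|$.
\end{itemize}

Given a core function on a collection $\Delta$ in $S_0$, filter $C^*(\Delta)$ by
the value of $\nu$ on the smallest term $P_0$ of a chain. By (W2), the associated
graded complex is a direct sum of complexes $C^*(\Delta;D)$, one for each
$\F$-class of values $D$ of $W$. The summand $C^*(\Delta;D)$ consists of the
functions on those chains for which $W(P_0)$ is conjugate to $D$. We write
$H^*(\Delta;D)$ for its cohomology.

\begin{Lem}\label{l:local}
Keep this notation, and let $D$ be a value of $W$.
\begin{itemize}
\item[(a)] Assume that $D$ lies in $\Delta$ and is fully $\F$-normalized. Set
$G = N_\cL(D)/D$ and $H = N_\N(D)/D$. Let $\Z \subseteq \cS^*(H)$ consist of the
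$G$-conjugates of the groups $X/D$ with $D \leq X \leq N_{S_0}(D)$ and
$W(X) \neq D$. Then $\Z$ is closed under overgroups, and
$H^*(\Delta;D) \cong H^*_G(\cS(H),\Z)$. In particular,
$H^2(\Delta;D) \cong H^1_G(\Z)$.
\item[(b)] If $O_p(N_\N(P)) \neq P$ for each $P \in \Delta$ with $W(P)$ conjugate
to $D$, then $H^*(\Delta;D) = 0$.
\end{itemize}
\end{Lem}

\begin{proof}
Closure under overgroups follows from (W2) and (W3). Call a chain
$P_0 < \cdots < P_n$ \emph{elementary} if $\Phi(P_n) \leq P_0$. Faces of elementary
chains are elementary. We claim that restriction to elementary chains does not
change the cohomology of $C^*(\Delta;D)$.

Filter the kernel of this restriction by $|P_n:P_0|$. Each graded summand is, up to
a shift, the augmented equivariant cochain complex of an open interval of subgroups
$(P_0,P_n)$ with $\Phi(P_n) \nleq P_0$, under the action of the common normalizer
of $P_0$ and $P_n$. This interval is equivariantly contractible via
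$X \leq X\Phi(P_n) \geq P_0\Phi(P_n)$. So the kernel is acyclic, as claimed. The
same argument applies to $C^*_G(\cS(H),\Z)$.

In an elementary chain, $P_n$ normalizes $P_0$, and hence it normalizes $W(P_0)$.
As $D$ is fully normalized, the chain is conjugate to one with $W(P_0) = D$ and
$P_n \leq N_{S_0}(D)$. By (W1), any element of $\cL$ which normalizes such a chain,
or which carries it to another such chain, lies in $N_\cL(D)$. Since
$N_{S_0}(D)/D$ is Sylow in $H$, the two complexes of functions on elementary chains
are isomorphic. The last statement of (a) holds because $\cS(H)$ has a least
element.

For (b), filter $C^*(\Delta;D)$ by $|P_0|$. The graded summands are complexes
$C^*(\Delta;P)$ for the identity core function. They are acyclic by (a) and
Lemma~\ref{l:tw}(a).
\end{proof}

Applying (b) with $\E = \F$ and the identity core function, we recover a version of
\cite[Theorem~1.2]{Lib11}.

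\begin{Cor}\label{c:change}
If $\Delta$ is a collection in $S$ containing $\F^{cr}$, then
$H^*(\Delta) \cong H^*(\F^s) \cong H^*(\F^c)$.
\end{Cor}

\section{Natural components}\label{s:natural}

\begin{Def}\label{d:natural}
Let $D$ be a finite $p$-group and $H \leq \Out(D)$. A component $L$ of $H$ is
\emph{natural} if $L \cong \SL_n(q)$ or $\Sp_{2n}(q)$ for some power $q$ of $p$,
and if for $V = D/\Phi(D)$ or for $V = \Omega_1(Z(D))$, the group $L$ has exactly
one nontrivial composition factor on $V$ and this factor is a natural module.
\end{Def}

In this situation put $V_L = [V,L]/C_{[V,L]}(L)$, using $V = D/\Phi(D)$ if both
choices are possible. Then $V_L$ is the natural module. Its endomorphism ring is a
field, so the other components of $H$ act trivially on it. Hence the natural
components of $H$ generate their direct product.

\begin{Prop}\label{p:natural}
Let $G$ be a finite group with a normal subgroup $K_0 = L_1 \times \cdots \times
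L_r$, where $r \geq 1$ and each $L_j$ is a quasisimple group $\SL_{n_j}(q_j)$ or
$\Sp_{2n_j}(q_j)$ in characteristic $p$. Assume that there is an $\FF_pG$-module
$V_1 \oplus \cdots \oplus V_r$ such that $V_j$ is a natural module for $L_j$ and is
centralized by the other factors. Let $C$ be a normal subgroup of $G$ which
centralizes $K_0$. Then $H^1_G(\cS^*(K_0C)) = 0$.
\end{Prop}

\begin{proof}
Fix a Sylow $p$-subgroup $U$ of $K_0$, and set $N = N_G(U)/U$. Let $I$ be the set
of nodes of the Dynkin diagram of $K_0$. For $J \subseteq I$, let $P_J$ be the
standard parabolic subgroup whose Levi factor has nodes $J$, and put
$U_J = O_p(P_J)$. The Cartan subgroup $N_{K_0}(U)/U$ is a direct product
$T_I = \prod_{i \in I} T_i$ of coroot subgroups, which are permuted by $N$. Put
$T_J = \prod_{i \in J} T_i$.

\medskip\noindent
\textit{Step 1: Reduction to $N$.} As $K_0 \cap C$ is a central $p'$-subgroup, each
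radical $p$-subgroup of $K_0C$ is the product of a conjugate of some $U_J$ and a
$p$-subgroup of $C$. By Lemma~\ref{l:tw}(b), we may replace $\cS^*(K_0C)$ by the
poset of all nontrivial products of this form.

Let $\Y$ be the poset of pairs $(J,X) \neq (I,1)$ with $J \subseteq I$ and
$X \in \cS(C)$, ordered by inclusion of the groups $U_JX$. Every chain of products
is $K_0$-conjugate to a unique chain $\sigma$ in $\Y$. Let $J_\sigma$ be the
smallest subset of $I$ occurring in $\sigma$. By a Frattini argument, $G_\sigma$ is
the product of its normal subgroup $O^{p'}(P_{J_\sigma})$ and the preimage of
$N_\sigma$. Therefore the group to be computed is $H^1_N(\Y;\A)$, where
\begin{equation}\label{e:A}
\A(\sigma) = \{\chi \in \hat{N_\sigma} \mid \chi(T_{J_\sigma}) = 1\}.
\end{equation}

\noindent
\textit{Step 2: A splitting.} The fixed space $C_{V_j}(U)$ is a line over
$\FF_{q_j}$. The highest weight of $V_j$ is fundamental. So there is one node $i$
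of $L_j$ such that $T_i$ acts regularly on the nonzero vectors of this line, and
all other coroot subgroups centralize the line. Let $I_0$ be the set of these $r$
nodes. It is $N$-invariant.

The group $N$ acts on $\prod_j (C_{V_j}(U)-\{0\})$, and its normal subgroup
$T_{I_0}$ acts regularly. A point stabilizer is thus a complement to $T_{I_0}$ in
$N$, and it contains $T_{I-I_0}$. Since $T_I$ acts trivially on $\Y$, restriction to
$T_{I_0}$ gives an exact sequence
\[
0 \to \A' \to \A \to \A'' \to 0.
\]
Here $\A'(\sigma)$ consists of the characters of $N_\sigma$ which are trivial on
$T_{J_\sigma \cup I_0}$, and $\A''(\sigma)$ consists of the $N_\sigma$-invariant
characters of $T_{I_0}$ which are trivial on $T_{J_\sigma \cap I_0}$.

\medskip\noindent
\textit{Step 3: $H^1_N(\Y;\A') = 0$.} Since $I_0$ is not empty,
\[
(J,X) \leq (J-I_0,X) \geq (I-I_0,1)
\]
is an $N$-equivariant contraction of $\Y$. Each chain $\tau$ which occurs in the
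corresponding homotopies \eqref{e:prism} for $\sigma$ satisfies
$J_\tau \cup I_0 \supseteq J_\sigma \cup I_0$. So these homotopies are defined with
coefficients in $\A'$, and the higher cohomology of $\A'$ is zero.

\medskip\noindent
\textit{Step 4: $H^1_N(\Y;\A'') = 0$.} For $i \in I_0$, let $N_i$ be its stabilizer
and put $\Y_i = \{(J,X) \in \Y \mid i \in J\}$. The cochain complex of $\A''$ is
the direct sum, over representatives $i$ for the $N$-orbits on $I_0$, of the
complexes $C^*(\Y,\Y_i;\hat{T_i})^{N_i}$ of invariant relative simplicial cochains.
As $\Y$ is equivariantly contractible, it is enough to show that each
$N_i$-equivariant locally constant function $\Y_i \to \hat{T_i}$ is constant.

If $|I| \geq 2$, then $\Y_i$ is connected, since
$(J,X) \leq (\{i\},X) \geq (\{i\},1)$. If $|I| = 1$, then $\Y_i = \cS^*(C)$. In this
case $C$ acts trivially on $T_i$, and by Sylow's theorem it is transitive on the
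connected components of $\Y_i$. So the function is constant in both cases.
\end{proof}

\begin{Rem}\label{r:so4}
Some hypothesis on modules is needed. For $G = \SL_2(q) * \SL_2(q)$ with $q \geq 5$
odd, Step 1 shows that $H^1_G(\cS^*(G))$ is dual to $T_1 \cap T_2 \cong C_2$. This
group occurs in a Levi subgroup of $\PSL_4(q)$, which is why groups of Lie type
require a separate argument.
\end{Rem}

\section{Tori of groups of Lie type}\label{s:lie}

Let $L_1,\dots,L_m$ be simple groups of Lie type in characteristic $p$, each of Lie
rank at least $2$. Let $U$ be a Sylow $p$-subgroup of
$L = L_1 \times \cdots \times L_m$. Write $I_j$ for the set of nodes of the twisted
Dynkin diagram of $L_j$, and put $I = \bigsqcup_j I_j$. As before, the Cartan
subgroup of the simply connected version of $L$ is a direct product
$T_I = \prod_{i \in I} T_i$. Let $\K$ be the poset of subsets $J \subseteq I$ which
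contain none of the sets $I_j$.

Throughout this section, $N$ is a finite group equipped with
\begin{itemize}
\item a homomorphism $N \to N_{\Aut(L)}(U)/U$, through which $N$ acts on $I$, $\K$
and $T_I$; and
\item an $N$-equivariant homomorphism $\iota \colon T_I \to N$ which lifts the
natural map from $T_I$ to $N_{\Aut(L)}(U)/U$.
\end{itemize}
Define a coefficient system $\A$ on $\K$ by \eqref{e:A}, with $\iota(T_{J_\sigma})$
in place of $T_{J_\sigma}$.

Fix a prime $\ell \neq p$. For $\iota(T_I) \leq H \leq N$, the group of coinvariants
$(T_I)_H$ is a direct product indexed by the $H$-orbits on $I$. So each of its
elements has a \emph{support}, which is an $H$-invariant subset of $I$. Let $R(H)$
be the $\ell$-primary part of the kernel of $(T_I)_H \to H/[H,H]$. Let $\Sigma(H)$
be the union of those supports of elements of $R(H)$ which belong to $\K$.

\begin{Lem}\label{l:support}
$\Sigma(H) \in \K$.
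\end{Lem}

\begin{proof}
Fix $j$, and write $\Tsc = T_{I_j}$. By \cite[Theorem~2.5.1]{GLS3}, the normalizer of
$U \cap L_j$ in $\Aut(L_j)$, taken modulo $U \cap L_j$, is $\Tad \rtimes \Lambda$.
Here $\Tad$ is the Cartan subgroup of the group of inner-diagonal automorphisms, and
$\Lambda$ is generated by the standard field and graph automorphisms. Let $H_j$ be
the stabilizer of $I_j$ in $H$, and let $\Lambda'$ be its image in $\Lambda$. Set
\[
Z = \ker\bigl((\Tsc)_{\Lambda'} \to (\Tad)_{\Lambda'}\bigr).
\]

Let $x \in R(H)$, and let $x_j \in (\Tsc)_{\Lambda'}$ be its component on the
$H$-orbit of $I_j$. A $\Lambda'$-invariant character $\chi$ of $\Tad$ extends to
$\Tad \rtimes \Lambda'$. It thereby defines a character of $H_j$ which is trivial
on $\iota(T_{I-I_j})$. The corestriction of this character to $H$ takes the value
$\chi(x_j)$ on $x$, and so $\chi(x_j) = 1$. This shows that $x_j \in Z$.

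It is now enough to prove that either some node lies outside the support of every
element of $Z$, or $Z$ is cyclic. Indeed, in the second case the subgroups of the
$\ell$-part of $Z$ are totally ordered. The supports of its elements are then
nested, and so the union of the proper ones is a proper subset of $I_j$.

If $\Tsc \to \Tad$ is bijective, then $Z = 1$. This covers the types $G_2$, $F_4$
and $E_8$, and type $B_2$ when $p = 2$, and so it covers every exceptional graph
automorphism. In the remaining types other than $A$, there is a fundamental weight
$\omega_i$ which lies in the root lattice and is fixed by all diagram symmetries.
One can take $\omega_1$ for $B_n$ and $E_7$, and $\omega_2$ for $C_n$, $D_n$ and
$E_6$. Then the projection $\Tsc \to T_i$ factors $\Lambda$-equivariantly through
$\Tad$. So $i$ is not in the support of any element of $Z$.

Finally let $L_j = \PSL_n(q)$ or $\operatorname{PSU}_n(q)$. Let $F$ be the Steinberg
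endomorphism defining $L_j$, and let $\gamma \in \Lambda$ be induced by the graph
automorphism of the algebraic group.

Assume that $\gamma \in \Lambda'$. The weight $\omega_1+\omega_{n-1}$ identifies
the $\gamma$-coinvariants of the factor of $\Tsc$ belonging to the end nodes with
$\FF_q^\times$. This weight is a root, so it factors $\Lambda$-equivariantly
through $\Tad$. Hence the end nodes are not in the support of any element of $Z$.

Assume that $\gamma \notin \Lambda'$. Then $\Lambda'$ is cyclic, say of order $d$,
and it is generated by the restriction of a Steinberg endomorphism $F_0$ with
$F_0^d = F$. (In the unitary case $d$ is odd.) For an $F_0$-stable torus
$\mathbf{T}$, Lang's theorem shows that the norm map induces an isomorphism
$(\mathbf{T}^F)_{\Lambda'} \cong \mathbf{T}^{F_0}$, naturally in $\mathbf{T}$. So
$Z$ is isomorphic to a subgroup of the center of $\SL_n(\bar{\FF}_p)$, and it is
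cyclic.
\end{proof}

\begin{Prop}\label{p:lie}
$H^2_N(\K;\A) = 0$.
\end{Prop}

\begin{proof}
We prove this for the $\ell$-primary part. So in this proof all characters take
values in the group $M$ of roots of unity of $\ell$-power order.

Put $\cH(\sigma) = \hat{N_\sigma}$. By Shapiro's lemma, the $n$-cochains of $\cH$
form the group $H^1(N,C^n(\K;M))$. Thus there are restriction and corestriction
maps for subgroups of $N$. For subgroups containing $\iota(T_I)$, both maps
preserve the subcomplex defined by $\A$: on the normal subgroup $\iota(T_I)$, a
corestriction is a sum of conjugates. We may therefore assume that $N/\iota(T_I)$
is an $\ell$-group.

Put $\D(\sigma) = (\hat{T_{J_\sigma}})^{N_\sigma}$, and consider the exact sequence
\[
0 \to \A \to \cH \to \D \to \R \to 0
\]
in which the middle map is induced by $\iota$ and $\R$ is its cokernel. For an
$H$-invariant subset $J$, let $R_J(H)$ consist of the elements of $R(H)$ whose
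support lies in $J$. Since $M$ is divisible,
$\R(\sigma) = \Hom(R_{J_\sigma}(N_\sigma),M)$.

The poset $\K$ has least element $\emptyset$, so $\cH$ has no higher cohomology.
The cochain complex of $\D$ is the direct sum, over representatives $i$ for the
$N$-orbits on $I$, of the complexes $C^*(\K_i;\hat{T_i})^{N_i}$, where
$\K_i = \{J \in \K \mid i \in J\}$. As $\K_i$ has least element $\{i\}$, the system
$\D$ has no higher cohomology, and $H^0_N(\K;\D) = (\hat{T_I})^N$. It follows that
\[
H^2_N(\K;\A) \cong \operatorname{coker}\bigl((\hat{T_I})^N \to H^0_N(\K;\R)\bigr).
\]

Let $\rho = (\rho_J)_{J \in \K}$ be an element of $H^0_N(\K;\R)$. For
$\iota(T_I) \leq H \leq N_J$, let $\rho_{J,H}$ be the composite of
$R_J(H) \to R_J(N_J)$ with $\rho_J$. If $J \subseteq J'$ are $H$-invariant members
of $\K$, then the cocycle condition shows that $\rho_{J,H}$ is the restriction of
$\rho_{J',H}$. By Lemma~\ref{l:support}, $\rho_{\Sigma(H),H}$ is defined. Also
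$R_J(H) = R_{J \cap \Sigma(H)}(H)$ for every $H$-invariant $J \in \K$. Hence
\begin{equation}\label{e:rho}
\rho_{\Sigma(H),H} = 0 \quad \Longrightarrow \quad
\rho_{J,H} = 0 \text{ for all $H$-invariant } J \in \K.
\end{equation}

The map $\rho_{\Sigma(N),N}$ extends to a character of $(T_I)_N$. After subtracting
the image of this character from $\rho$, we may assume that $\rho_{\Sigma(N),N} = 0$.
We show by induction on $|N:H|$ that $\rho_{\Sigma(H),H} = 0$ for all $H$. If
$H < N$, then $H < H'$, where $H' = N_N(H)$. The set $\Sigma(H)$ is $H'$-invariant,
so $\rho_{\Sigma(H),H'} = 0$ by induction and \eqref{e:rho}. Thus
$\rho_{\Sigma(H),H} = 0$, as required. Taking $H = N_J$ in \eqref{e:rho} now gives
$\rho_J = 0$ for every $J$.
\end{proof}

\section{Reduction to components}\label{s:reduce}

\begin{Def}\label{d:coll}
A saturated fusion system $\C$ over $S$ is \emph{collapsible} if there is a core
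function $(W,\nu)$ on the set of all subgroups of $S$ with the following
properties.
\begin{itemize}
\item[(C1)] Condition (W1) holds also for the automorphisms of $\C$.
\item[(C2)] $W(P)$ is $\C$-centric for each $P \in \C^{cr}$.
\item[(C3)] Let $D = W(P)$ with $P \in \C^{cr}$, and assume that $D$ is fully
normalized and $D \neq W(S)$. Put $H = \Out_\C(D)$, and let $K_0$ be the product of
the natural components of $H$. Then $K_0 \neq 1$. Moreover, for $K = K_0$ or for
$K = K_0C_H(K_0)$, we have
\[
W(X) = D \iff (X/D) \cap K = 1
\]
whenever $D \leq X \leq N_S(D)$ and $X/D$ is radical in $H$.
\end{itemize}
\end{Def}

In (C3) we always choose $K = K_0$ if this is possible, so that the choice is
invariant under isomorphisms. By (W2) and (W3), $W(P) = W(S)$ if and only if
$P \geq W(S)$. The subgroup $W(S)$ is weakly closed, since $\nu$ takes its largest
value on each conjugate of it.

\begin{proof}[Proof of Theorem~\ref{t:reduce}]
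Let $\E = F^*(\F)$, a normal subsystem over $S_0$, and let $\N$ be the
corresponding partial normal subgroup of $\cL$. Denote quotients modulo $O_p(\F)$
by bars. By \cite{Asc11},
\[
\bar{\E} = \C_1 \times \cdots \times \C_m,
\]
where the $\C_j$ are the central quotients of the components of $\F$. Let $\C_j$ be
a system over $S_j$, and for $O_p(\F) \leq P \leq S_0$ put $P_j = \bar{P} \cap S_j$.
We use the following standard facts.
\begin{enumerate}
\item Each $\F$-morphism between subgroups of $S_0$ is the composite of a morphism
in $\E$ and an element of $\Aut_\F(S_0)$. The latter group permutes the $\C_j$.
\item If each $P_j$ is $\C_j$-centric, then $P$ is $\E$-centric. If also
$\bar{P} = \prod P_j$, then $\Out_\E(P) \cong \prod \Out_{\C_j}(P_j)$. The members
of $\E^{cr}$ are the subgroups $P$ with $\bar{P} = \prod P_j$ and
$P_j \in \C_j^{cr}$ for all $j$.
\item If $Q \in \F^{cr}$, then $Q \cap S_0 \in \E^{cr}$ \cite[Lemma~1.20]{AOV12}.
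\item $\E^c \subseteq \F^s$. This follows from \cite[Theorem~B]{Hen19}, because
$C_S(\E) \leq O_p(\F)$.
\end{enumerate}

Label each index $j$ as \emph{collapsible} or as \emph{Lie}, according to the
hypothesis. We make this choice, and those which follow, in the same way for
isomorphic factors.

For collapsible $j$, let $\Delta_j = \C_j^c$, let $(W_j,\nu_j)$ be as in
Definition~\ref{d:coll}, and put $B_j = W_j(S_j)$. For Lie $j$, write
$\C_j = \F_{S_j}(L_j)$. The group $L_j$ has Lie rank at least $2$, since $\C_j$ is
not constrained. By the Borel-Tits theorem, $\C_j^{cr}$ consists of the unipotent
radicals $U_J$ with $J \subsetneq I_j$, and these are weakly closed. Let $\Delta_j$
be the set of their overgroups, and let $(W_j,\nu_j)$ be the identity core function.
Define
\[
\Delta = \{P \mid O_p(\F) \leq P \leq S_0 \text{ and } P_j \in \Delta_j
\text{ for all } j\}.
\]
By (1), (2) and (4), this is a collection in $S_0$ which contains $\E^{cr}$.

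\medskip\noindent
\textit{Step 1: $H^*(\F^c) \cong H^*(\Delta)$.} By (3), the collection
$\{Q \leq S \mid Q \cap S_0 \in \Delta\}$ in $S$ contains $\F^{cr}$. It has the same
cohomology as $\F^c$ by Corollary~\ref{c:change}. It has the same cohomology as
$\Delta$ by \eqref{e:prism}, applied to $Q \mapsto Q \cap S_0$.

\medskip\noindent
\textit{Step 2: The collapsible factors.} Let $\Delta^0$ consist of those
$P \in \Delta$ with $P_j \geq B_j$ for all collapsible $j$. We show that
$H^2(\Delta) \to H^2(\Delta^0)$ is injective.

Let $W(P)$ be the preimage of $\prod W_j(P_j)$, and put $\nu(P) = \sum \nu_j(P_j)$.
By (1) and (C1), this is a core function on $\Delta$. The relative complex
$C^*(\Delta,\Delta^0)$ is filtered by the complexes $C^*(\Delta;D)$ for which
$D_j \neq B_j$ for at least one collapsible $j$. So it suffices to show that
$H^2(\Delta;D) = 0$ for each such $D$, which we take to be fully normalized.

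By Lemma~\ref{l:local}(b), we may assume that $D = W(P)$ with $P \in \E^{cr}$. Then
$D \in \Delta$ by (2) and (C2). In the notation of Lemma~\ref{l:local}(a), we have
$H = \prod H_j$ with $H_j = \Out_{\C_j}(D_j)$. Each $D_j$ is fully normalized in
$\C_j$, because $N_{S_0}(D)/D$ is Sylow in $H$. Define $K_j \norm H_j$ as follows:
\begin{itemize}
\item $K_j = H_j$ if $j$ is Lie;
\item $K_j = 1$ if $j$ is collapsible and $D_j = B_j$;
\item $K_j$ is the group given by (C3) otherwise.
\end{itemize}
Then $K = \prod K_j$ is normal in $G$. A radical $p$-subgroup of $H$ is a product of
radical $p$-subgroups of the $H_j$. So it lies in $\Z$ if and only if it meets $K$
nontrivially. By Lemma~\ref{l:tw}(b,c), $\Z$ is $G$-homotopy equivalent to
$\cS^*(K)$.

Let $K_0$ be the product of the natural components of the $H_j$, over the indices
of the third kind. Then $K_0 \neq 1$, and $K = K_0C$ with $C = C_K(K_0)$. The group
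$G$ permutes these natural components $L$, and it acts compatibly on the direct sum
of the modules $V_L$. Proposition~\ref{p:natural} therefore gives
$H^2(\Delta;D) \cong H^1_G(\cS^*(K)) = 0$.

\medskip\noindent
\textit{Step 3: The Lie factors.} It remains to prove that $H^2(\Delta^0) = 0$. Use
the notation of Section~\ref{s:lie} for the groups $L_j$ with $j$ Lie. For
$J \in \K$, let $Q_J$ be the preimage in $S_0$ of
\[
\prod_{j \text{ collapsible}} B_j \times \prod_{j \text{ Lie}} U_{J \cap I_j}.
\]
These subgroups are weakly closed in $\E$, and they are permuted by
$\Aut_\F(S_0)$. Since $Q_JQ_{J'} = Q_{J \cap J'}$, each $P \in \Delta^0$ contains a
largest one. By \eqref{e:prism}, we may replace $\Delta^0$ by
$\{Q_J \mid J \in \K\}$.

Set $N = N_\cL(Q_\emptyset)/Q_\emptyset$. For a simple group of Lie type in
characteristic $p$, the natural map from its outer automorphism group to that of
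its $p$-fusion system is an isomorphism \cite[Theorem~A]{BMO19}. Hence the action of
$N$ on the Lie factors defines a homomorphism $N \to N_{\Aut(L)}(U)/U$. The
composite
\[
T_I \longrightarrow \prod_{j \text{ Lie}} \Out_{\C_j}(S_j) \leq
N_\N(Q_\emptyset)/Q_\emptyset \leq N
\]
is an equivariant lift $\iota$, as required in Section~\ref{s:lie}.

By (1), two chains of subgroups $Q_J$ are $\F$-conjugate if and only if they are
$N$-conjugate. Let $\sigma$ be such a chain, and put $J = J_\sigma$. Let $M_J$ be
the preimage in $N_\N(Q_J)$ of the product of the groups
$O^{p'}(\Out_{\C_j}(U_{J \cap I_j}))$ with $j$ Lie. Then $M_J$ is a normal subgroup
of $N_\cL(\sigma)$ which is generated by $p$-elements. It has $Q_\emptyset$ as a
Sylow subgroup, and $N_{M_J}(Q_\emptyset)/Q_\emptyset = \iota(T_J)$. A Frattini
argument now identifies the characters of $N_\cL(\sigma)$ with those characters of
$N_\sigma$ which are trivial on $\iota(T_J)$. Thus
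$H^2(\Delta^0) \cong H^2_N(\K;\A)$, which is zero by Proposition~\ref{p:lie}.

We have shown that $H^2(\F^c) = 0$. The surjectivity of \eqref{e:glue} follows from
\eqref{e:seq}.
\end{proof}

\section{Fusion systems of simple groups}\label{s:simple}

Throughout this section $p \geq 5$. The next lemma is immediate from
Definition~\ref{d:coll}, using the core function $W_B$.

\begin{Lem}\label{l:B}
Let $\C$ be a saturated fusion system over $S$, and let $B \leq S$ be centric,
weakly closed and invariant under $\Aut(\C)$. Assume that for each fully normalized
$P \in \C^{cr}$ with $B \nleq P$, the product $K_0$ of the natural components of
$H = \Out_\C(P)$ is nontrivial and $K_0C_H(K_0)$ has index prime to $p$ in $H$. Then
$\C$ is collapsible.
\end{Lem}

\subsection{Abelian subgroups of small index}
We need two facts about a nontrivial group $H$ acting faithfully and irreducibly on
an $\FF_p$-space $V$. If $H$ is generated by transvections, then $H = \SL(V)$ or
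$\Sp(V)$ \cite{McL67}. If $H = O^{p'}(H)$ and a Sylow $p$-subgroup $Y$ satisfies
$[V,Y,Y] = 0$, then $H \cong \SL_2(q)$ and $V$ is its natural module. The second
fact is a special case of the classification of quadratic pairs
\cite{Tho71,Ho76,PS83}.

\begin{Lem}\label{l:abelian}
Let $\C$ be a saturated fusion system over $S$, and let $A$ be an abelian normal
subgroup of $S$. Assume that $|S:A| \leq p$, or that $|S:A| = p^2$ and
$[A,x,x,x] \neq 1$ for all $x \in S-A$. Then $\C$ is collapsible.
\end{Lem}

\begin{proof}
We may assume that $S$ is nonabelian. If $A$ is the only abelian subgroup of its
order, put $B = A$. This is so when $|S:A| = p^2$, because an element $x$ which
centralizes a subgroup of index at most $p^2$ in $A$ satisfies $[A,x,x,x] = 1$.
Otherwise $|S:Z(S)| = p^2$, and we put $B = S$. We verify the hypothesis of
Lemma~\ref{l:B}.

Let $P \in \C^{cr}$ be fully normalized with $B \nleq P$. When $B = S$, we choose
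$A$ to be different from $P$. Then $A \nleq P$ and $P \nleq A$ in all cases. Put
\[
A_0 = A \cap P, \qquad A_1 = N_A(P), \qquad V = P/\Phi(P), \qquad H = \Out_\C(P).
\]
Since $O_p(H) = 1$, the group $H$ acts faithfully on $V$. Let $V_0$ be the image of
$A_0$ in $V$, and let $Y \cong A_1/A_0$ be the image of $A_1$ in $H$. Then
$Y \neq 1$ and $[V,Y] \leq V_0 \leq C_V(Y)$. Also, $Y$ has index at most $|S:PA|$
in the Sylow subgroup $\Out_S(P)$ of $H$.

\medskip\noindent
\textit{Case 1: $|P:A_0| = p$.} The nonidentity elements of $Y$ are transvections
with a common axis. The normal subgroup of $H$ generated by all transvections acts
faithfully on the direct sum of its composition factors on $V$. Each transvection
is nontrivial on exactly one of these factors. By McLaughlin's theorem, this
subgroup is a direct product of natural components defined over $\FF_p$, and $Y$
lies in one of them.

Since $|\Out_S(P):Y| \leq p$, the group $H$ has at most one further natural
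component, and that one is $\SL_2(p)$. So each $p$-element of $H$ normalizes each
natural component and induces an inner automorphism on it, as required.

\medskip\noindent
\textit{Case 2: $|P:A_0| = p^2$.} Here $S = PA$, and $Y$ is Sylow in $H$. Each
nontrivial composition factor of $O^{p'}(H)$ on $V$ is a natural module for a
quotient $\SL_2(q)$. Since $|V:C_V(Y)| \leq p^2$, the product of the numbers $q$
which occur is at most $p^2$. So either $O^{p'}(H)$ is a product of natural
components, and we are done, or $O^{p'}(H) \cong \SL_2(p)$ has two nontrivial
factors on $V$. Assume the latter. Then $|A_1:A_0| = p$, $\Phi(P) \leq A_0$ and
$C_V(Y) = V_0$. Write $A_1 = A_0\langle t \rangle$.

Suppose that $A_1 < A$, and choose $a \in A-A_1$ with $[a,P] \leq A_1$. The rule
$[a,x] \in t^{\lambda(x)}A_0$ defines a nonzero homomorphism
$\lambda \colon P/A_0 \to \FF_p$. Choose $x,y \in P-A_0$ with $\lambda(x) = 1$ and
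$\lambda(y) = 0$. As $A$ and $S/A$ are abelian, $[a,x,y] = [a,y,x]$, and this lies
in $[A_0,P] \leq \Phi(P)$. Hence $[t,y] \in \Phi(P)$. This is contrary to
$C_V(Y) = V_0$.

Thus $A_1 = A$, and so $[A,P] \leq A_0$. The subspace $V_0$ is not $H$-invariant,
since otherwise $Y \leq O_p(H)$. So $P$ has an abelian normal subgroup
$A_0^\varphi \neq A_0$, for some $\varphi \in \Aut_\C(P)$. For
$x \in A_0^\varphi - A$ we obtain $[A,x,x,x] \leq [A_0,x,x] = 1$, a contradiction.
\end{proof}

\subsection{Symmetric and classical groups}
Let $G$ be one of $S_n$, $\GL_n(q)$, $\Sp_{2n}(q)$ and $\mathrm{O}^{\pm}_n(q)$, where
$p \nmid q$ and where $q$ is odd in the last two cases. The radical $p$-subgroups of
$G$ and their normalizers are determined in \cite{AF90,An94}. They are direct
products of iterated wreath products, the so-called basic subgroups. In the
notation $R_{m,\alpha,\gamma,\mathbf{c}}$ used there for classical groups, a
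subgroup which is centric and radical in the fusion system has only factors with
$m = 1$ and $\alpha = 0$. We need the following consequence.

Each centric radical subgroup of the fusion system of $G$ has the form
\begin{equation}\label{e:shape}
P = D \rtimes Y, \qquad D = D_1 \times \cdots \times D_t,
\end{equation}
where $Y$ permutes the $D_i$ and the stabilizer of $D_i$ in $Y$ centralizes it. For
$G = S_n$, the group $D_i$ is elementary abelian of order $p^{c_i}$, acting
regularly on its support, and we put $L_i = \SL_{c_i}(p)$. In the classical cases,
$D_i = C_{p^a} * E_i$ with $E_i \cong p^{1+2\gamma_i}_+$, and we put
$L_i = \Sp_{2\gamma_i}(p)$. Here $\gamma_i = 0$ is allowed.

The subgroup $D$ is itself centric radical. Its group $H = \Out_G(D)$ is a direct
product of wreath products of groups $L_i.O_i$ by symmetric groups, where
$|O_i|$ is prime to $p$. The group $L_i$ acts naturally on $D_i$ or on
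$D_i/Z(D_i)$, respectively. Thus the natural components of $H$ are the nontrivial
$L_i$, and $K_0 = \prod L_i$.

Put $G^\circ = \SL_n(q)$ if $G = \GL_n(q)$ and $p \mid q-1$, and put $G^\circ = G$
otherwise. For $X \leq G$ write $X^\circ = X \cap G^\circ$.

\begin{Lem}\label{l:classical}
The Thompson core function satisfies \textup{(C1)--(C3)} for the $p$-fusion system
of $G^\circ$, with $K = K_0$.
\end{Lem}

\begin{proof}
Condition (C1) is clear. Assume first that $G^\circ \neq G$. We reduce the
description of the relevant subgroups to \eqref{e:shape}. In this case $p^a$ is the
$p$-part of $q-1$, and the $E_i$ and $Y$ lie in $G^\circ$.

Let $Q$ be centric radical in the fusion system of $G^\circ$. Then
$C_G(Q)/O_{p'}(C_{G^\circ}(Q))$ is central-by-cyclic, and hence abelian. So
$M = N_G(Q)/O_{p'}(C_G(Q))$ has characteristic $p$. A $p$-subgroup $P$ of $N_G(Q)$
which maps onto $O_p(M)$ satisfies $P^\circ = Q$. Its normalizer lies in $N_G(Q)$
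and covers $M$, so $P$ is centric radical for $G$.

Write $P$ as in \eqref{e:shape}. The supports of the $D_i$ are pairwise
nonisomorphic absolutely irreducible modules for $D^\circ$. So
$C_G(D^\circ) = C_G(D)$ and $N_G(D^\circ) = N_G(D)$. It follows that $D^\circ$ is
centric, and that $\Out_{G^\circ}(D^\circ)$ is a normal subgroup of $H$ with abelian
quotient. This subgroup contains $O^{p'}(H)$, which is perfect. In particular
$D^\circ$ is radical, and the two groups have the same radical $p$-subgroups and
the same natural components.

We return to the general case. The group $D^\circ$ is generated by its abelian
subgroups of largest order. These include the products of $Z(D)^\circ$ with maximal
abelian subgroups of the $E_i$ (or just $D$, when $G = S_n$). Let $X$ be a
$p$-subgroup with $D \leq X \leq N_G(D)$.

\medskip\noindent
\textit{Claim 1. If $N_X(D_i)$ induces inner automorphisms on $D_i$ for each $i$,
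then $J_o(X^\circ) = D^\circ$.}

Let $A \leq X^\circ$ be abelian with $A \nleq D$. As $D$ is centric, the kernel of
the action of $A$ on the factors $D_i$ is $A \cap D$. Let $n_1,\dots,n_s$ be the
orbit lengths, with $n_1 \geq p$, and let $d_j = d(D_i)$ for $D_i$ in the $j$th
orbit. An abelian transitive group is regular, so $|A:A \cap D| \leq \prod n_j$. An
element of $A \cap D$ is determined by one coordinate from each orbit, so
$|A \cap D| \leq \prod d_j$. Now $n_jd_j \leq d_j^{n_j}$ for all $j$, and
$n_1d_1 < d_1^{n_1-1}$ because $n_1 \geq p \geq 5$. Since $|D:D^\circ| \leq d_1$, we
obtain
\[
|A| < d(D)/d_1 \leq d(D^\circ).
\]
This proves Claim 1.

In particular $J_o(P^\circ) = D^\circ$, which gives (C2). If $K_0 = 1$, then
Claim 1 applies to a Sylow subgroup $X$ of $N_G(D)$. In that case $D^\circ$ is
characteristic in $X^\circ$, so $X^\circ$ is Sylow in $G^\circ$, and $D^\circ$ is the
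Thompson subgroup of a Sylow subgroup. This gives the first assertion of (C3).

\medskip\noindent
\textit{Claim 2. If $\bar{X} = X/D$ is radical in $H$, then
$J_o(X^\circ) = D^\circ$ if and only if $\bar{X} \cap K_0 = 1$.}

Assume that $\bar{X} \cap K_0 = 1$. The stabilizer of $D_i$ in $\bar{X}$ acts on
$D_i$, modulo inner automorphisms, through a $p$-subgroup $Y_i$ of $L_i$. The group
$N_{K_0}(\bar{X}) = C_{K_0}(\bar{X})$ is isomorphic to the product of the groups
$C_{L_i}(Y_i)$ over a set of orbit representatives. As $\bar{X}$ is radical,
$O_p(N_{K_0}(\bar{X})) \leq \bar{X} \cap K_0 = 1$. So $Z(Y_i) = 1$ for all $i$, and
Claim 1 applies.

Assume that $\bar{X} \cap K_0 \neq 1$. This intersection is radical in $K_0$, so it
is a product of unipotent radicals, and it contains a transvection of some $L_i$.
Lift the transvection to an element $x \in X^\circ$ which centralizes the other
factors of $D$. Then $D^\circ$ has an abelian subgroup $A$ of order $d(D^\circ)$
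with $|A:C_A(x)| \leq p$. For $S_n$ take $A = D$. In the classical cases take a
product as above whose image in $D_i/Z(D_i)$ lies in the axis of the transvection.
Now $\langle x \rangle C_A(x)$ is abelian of order at least $d(D^\circ)$, and it is
not contained in $D^\circ$. Hence $J_o(X^\circ) \neq D^\circ$. This proves Claim 2,
and with it (C3).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Part (a) is contained in Lemma~\ref{l:abelian}. For (b), put
$\C = O^{p'}(\F_S(L))$. Passing from a fusion system to its subsystem $O^{p'}$
changes neither the centric radical subgroups nor the groups $O^{p'}(\Out(D))$ for
centric $D$. So it preserves (C2) and (C3). We treat the families of simple groups
in turn.

\medskip\noindent
\textit{Case 1: $L$ is alternating or classical.} By \cite[Theorem~A]{BMO12}, we
may assume that $L$ is not unitary, and that $q$ is odd if $L$ is symplectic or
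orthogonal. Unless $L = \PSL_n(q)$ with $p \mid q-1$, the group $L$ is obtained
from one of the groups $G$ above by passing to a normal subgroup of $p'$-index and
factoring out a central $p'$-subgroup. Then Lemma~\ref{l:classical} applies.

Let $L = \PSL_n(q)$ with $p \mid q-1$. We may assume that $n \geq p$, and then
$\C = \F_S(L)$ by \cite[Section~4]{OR21}. Write $S = \tilde{S}/Z$, where $\tilde{S}$
is Sylow in $\SL_n(q)$ and $Z$ is the $p$-part of the center. Define
$W(P/Z) = J_o(P)/Z$, with $\nu(P/Z)$ the value of the Thompson core function at $P$.

The centric radical subgroups of the fusion systems of $\SL_n(q)$ and $L$
correspond, and they have the same outer automorphism groups. The $L_i$ remain
natural on $D^\circ/Z$, since $Z$ is central in $D^\circ$ and they act nontrivially
only on $D^\circ/Z(D)^\circ$. So (C2) and (C3) follow from Lemma~\ref{l:classical}.
For (C1), note that the class of the extension $\tilde{S}$ in
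$H^2(L,Z) \leq H^2(S,Z)$ is an isomorphism from the $p$-part of $H_2(L,\ZZ)$ onto
$Z$. By the stable elements theorem, an automorphism of $\C$ changes this class
only by an automorphism of $Z$. Hence it lifts to an automorphism of $\tilde{S}$,
and it preserves $(W,\nu)$.

\medskip\noindent
\textit{Case 2: $L$ is an exceptional group of Lie type.} By
\cite[Theorem~4.10.2]{GLS3}, $S$ has an abelian normal subgroup $A$ of index at most
$p$, except when $p = 5$ and $L = E_8(q)$ with $q \equiv \pm 1 \pmod 5$. In that
case $A \cong \Gamma/5^a\Gamma$ for the $E_8$-lattice $\Gamma$, and $S/A$ has order
$25$ and acts as a Sylow subgroup of the Weyl group. For $x \in S-A$, the quotient
$\Gamma/C_\Gamma(x)$ is a nonzero free module over the ring of integers of the fifth
cyclotomic field. So $x$ has a Jordan block of size at least $4$ on
$\Gamma/5\Gamma$. Thus Lemma~\ref{l:abelian} applies in all cases.

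\medskip\noindent
\textit{Case 3: $L$ is sporadic or the Tits group.} A group of order at most $p^4$
has an abelian subgroup of index at most $p$. So by (a) we need only consider the
five cases in Table~\ref{t:spor}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Centric radical subgroups $P$ not containing $B$}
\label{t:spor}
\begin{tabular}{|c|c|c|l|}
\hline
$L$ & $p$ & $B$ & $P$ and $O^{p'}(\Out_L(P))$ \\ \hline
$HN$ & $5$ & $5^{1+4}$ & $5^{2+1+2}$, $\SL_2(5)$ \\ \hline
$Ly$ & $5$ & $5^{1+4}$ & $5^{2+1+2}$, $\SL_2(5)$;\quad $5^3$, $\SL_3(5)$ \\ \hline
$\mathbb{B}$ & $5$ & $5^{1+4}$ & $5^{2+1+2}$, $\SL_2(5)$;\quad $5^3$, $\SL_3(5)$ \\ \hline
$\mathbb{M}$ & $5$ & $5^{1+6}$ & $5^{2+2+4}$, $\SL_2(5)$;\quad $5^{3+3}$, $\SL_3(5)$;\quad $5^4$, $\SL_2(25)$ \\ \hline
$\mathbb{M}$ & $7$ & $7^{1+4}$ & $7^{2+1+2}$, $\SL_2(7)$;\quad $7^2$, $\SL_2(7)$ \\ \hline
\end{tabular}
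\end{table}

In each case $Z = Z(S)$ has order $p$, and $B = O_p(N_L(Z))$ is extraspecial with
$C_L(B) = Z$. If $B^g \leq S$, then $Z \leq C_L(B^g) = Z^g$, so $g$ normalizes $Z$
and $B$. Thus $B$ is weakly closed. It is the smallest member of $\C^{cr}$ with
center $Z$, so it is invariant under $\Aut(\C)$.

The radical $p$-subgroups of these groups are known; see \cite{Yos05,AD12} and the
references there, and \cite{Wil88,Ho88} for the $p$-local subgroups of the Monster.
Those which are centric radical and do not contain a conjugate of $B$ are listed in
Table~\ref{t:spor}. For each of them, $Z(P)$ is the natural module for
$O^{p'}(\Out_L(P))$. So Lemma~\ref{l:B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
We may assume that $O_{p'}(G) = 1$. Put $S_0 = S \cap F^*(G)$. By the Schreier
conjecture, $C_G(S_0)$ is $p$-solvable, so $C_\F(S_0)$ has no components. A
component of $\F$ either lies in the normal subsystem $\F_{S_0}(F^*(G))$ or
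centralizes $S_0$ \cite{Asc11}. Hence each component of $\F$ is a component of the
fusion system of a component of $G$.

Let $L$ be a nonabelian simple group with Sylow $p$-subgroup $S_L$. Since
$p \geq 5$, either $S_L$ is normal in $\F_{S_L}(L)$ or $O^{p'}(\F_{S_L}(L))$ is
simple \cite[Theorem~A]{OR21}. So the central quotient of each component of $\F$ has
the form $O^{p'}(\F_{S_L}(L))$. If $L$ is of Lie type in characteristic $p$, then
this is $\F_{S_L}(L)$ itself, because the Cartan subgroup is generated by the images
of the groups $T_i$. Otherwise it is collapsible by Theorem~\ref{t:simple}(b). The
result now follows from Theorem~\ref{t:reduce}.
\end{proof}

\begin{thebibliography}{BMO19}

\bibitem[AD12]{AD12} J.~An and H.~Dietrich, \emph{The AWC-goodness and essential
rank of sporadic simple groups}, J. Algebra \textbf{356} (2012), 325--354; errata,
2013.

\bibitem[AF90]{AF90} J.~L. Alperin and P.~Fong, \emph{Weights for symmetric and
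general linear groups}, J. Algebra \textbf{131} (1990), 2--22.

\bibitem[AKO11]{AKO11} M.~Aschbacher, R.~Kessar, and B.~Oliver, \emph{Fusion systems
in algebra and topology}, Cambridge University Press, 2011.

\bibitem[An94]{An94} J.~An, \emph{Weights for classical groups}, Trans. Amer. Math.
Soc. \textbf{342} (1994), 1--42.

\bibitem[AOV12]{AOV12} K.~K.~S. Andersen, B.~Oliver, and J.~Ventura, \emph{Reduced,
tame and exotic fusion systems}, Proc. Lond. Math. Soc. \textbf{105} (2012),
87--152.

\bibitem[Asc11]{Asc11} M.~Aschbacher, \emph{The generalized Fitting subsystem of a
fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011).

\bibitem[BMO12]{BMO12} C.~Broto, J.~M. M{\o}ller, and B.~Oliver, \emph{Equivalences
between fusion systems of finite groups of Lie type}, J. Amer. Math. Soc.
\textbf{25} (2012), 1--20.

\bibitem[BMO19]{BMO19} C.~Broto, J.~M. M{\o}ller, and B.~Oliver, \emph{Automorphisms
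of fusion systems of finite simple groups of Lie type}, Mem. Amer. Math. Soc.
\textbf{262} (2019).

\bibitem[CH22]{CH22} A.~Chermak and E.~Henke, \emph{Fusion systems and localities --
a dictionary}, Adv. Math. \textbf{410} (2022).

\bibitem[Che13]{Che13} A.~Chermak, \emph{Fusion systems and localities}, Acta Math.
\textbf{211} (2013), 47--139.

\bibitem[GLS98]{GLS3} D.~Gorenstein, R.~Lyons, and R.~Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Hen19]{Hen19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer.
Math. Soc. \textbf{371} (2019), 3325--3373.

\bibitem[Ho76]{Ho76} C.-Y. Ho, \emph{On the quadratic pairs}, J. Algebra \textbf{43}
(1976), 338--358.

\bibitem[Ho88]{Ho88} C.-Y. Ho, \emph{A new 7-local subgroup of the Monster}, J.
Algebra \textbf{115} (1988), 513--520.

\bibitem[Lib10]{Lib10} A.~Libman, \emph{The gluing problem does not follow from
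homological properties of $\Delta_p(G)$}, Homology Homotopy Appl. \textbf{12}
(2010), 1--10.

\bibitem[Lib11]{Lib11} A.~Libman, \emph{The gluing problem in the fusion systems of
the symmetric, alternating and linear groups}, J. Algebra \textbf{341} (2011),
209--245.

\bibitem[Lin04]{Lin04} M.~Linckelmann, \emph{Fusion category algebras}, J. Algebra
\textbf{277} (2004), 222--235.

\bibitem[Lin05]{Lin05} M.~Linckelmann, \emph{Alperin's weight conjecture in terms of
equivariant Bredon cohomology}, Math. Z. \textbf{250} (2005), 495--513.

\bibitem[Lin09]{Lin09} M.~Linckelmann, \emph{On $H^*(\mathcal{C};k^\times)$ for
fusion systems}, Homology Homotopy Appl. \textbf{11} (2009), 203--218.

\bibitem[LS23]{LS23} J.~Lynd and J.~Semeraro, \emph{Weights in a Benson-Solomon
block}, Forum Math. Sigma \textbf{11} (2023); arXiv:1712.02826.

\bibitem[McL67]{McL67} J.~McLaughlin, \emph{Some groups generated by transvections},
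Arch. Math. \textbf{18} (1967), 364--368.

\bibitem[Oli13]{Oli13} B.~Oliver, \emph{Existence and uniqueness of linking systems:
Chermak's proof via obstruction theory}, Acta Math. \textbf{211} (2013), 141--175.

\bibitem[Oli14]{Oli14} B.~Oliver, \emph{Simple fusion systems over $p$-groups with
abelian subgroup of index $p$: I}, J. Algebra \textbf{398} (2014), 527--541.

\bibitem[OR21]{OR21} B.~Oliver and A.~Ruiz, \emph{Simplicity of fusion systems of
finite simple groups}, Trans. Amer. Math. Soc. \textbf{374} (2021), 7743--7777.

\bibitem[Par10]{Park10} S.~Park, \emph{The gluing problem for some block fusion
systems}, J. Algebra \textbf{323} (2010), 1690--1697.

\bibitem[PS83]{PS83} A.~A. Premet and I.~D. Suprunenko, \emph{Quadratic modules for
Chevalley groups over fields of odd characteristics}, Math. Nachr. \textbf{110}
(1983), 65--96.

\bibitem[Pui15]{Puig15} L.~Puig, \emph{Beyond a question of Markus Linckelmann},
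arXiv:1507.04278.

\bibitem[Rui07]{Rui07} A.~Ruiz, \emph{Exotic normal fusion subsystems of general
linear groups}, J. Lond. Math. Soc. \textbf{76} (2007), 181--196.

\bibitem[RV04]{RV04} A.~Ruiz and A.~Viruel, \emph{The classification of $p$-local
finite groups over the extraspecial group of order $p^3$ and exponent $p$}, Math. Z.
\textbf{248} (2004), 45--65.

\bibitem[Tho71]{Tho71} J.~G. Thompson, \emph{Quadratic pairs}, Actes du Congr\`es
International des Math\'ematiciens (Nice, 1970), Tome 1, Gauthier-Villars, 1971,
375--376.

\bibitem[TW91]{TW91} J.~Th\'evenaz and P.~J. Webb, \emph{Homotopy equivalence of
posets with a group action}, J. Combin. Theory Ser. A \textbf{56} (1991), 173--181.

\bibitem[Wil88]{Wil88} R.~A. Wilson, \emph{The odd-local subgroups of the Monster},
J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 1--16.

\bibitem[Yos05]{Yos05} S.~Yoshiara, \emph{Odd radical subgroups of some sporadic
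simple groups}, J. Algebra \textbf{291} (2005), 90--107.

\end{thebibliography}
\end{document}
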